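\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\MS}{\overline{\mathrm{MS}}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large A cutoff which realizes the renormalization scenario\\
in the 4D Yang-Mills theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

The four-dimensional Yang-Mills theory should become finite after a single
operation: its coupling is made a function of the cutoff momentum $\Lambda$.
Faddeev \cite{F} organized the renormalization of the theory around this idea,
and the combinatorics was developed in \cite{DIF}. The scheme rests on a
hypothesis: for some cutoff the only singularities of the effective action are
powers of $L=\ln(\Lambda/\mu)$, and the coupling absorbs all of them.

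Here I construct such a cutoff and prove the scenario in all orders of
perturbation theory. The regularized action has the Yang-Mills form itself. It
is local, quartic in finitely many fields, of second order in derivatives,
Euclidean invariant and exactly gauge invariant. It exists for any compact
simple group, and each of its diagrams converges absolutely in four dimensions.

To my knowledge no earlier regularization combines these properties. The
explicit cutoffs of Ivanov and Kharuk \cite{IK1,IK2} have been taken to two
loops, and they require additional counter-vertices. The background field
method is renormalizable in all orders in dimensional regularization
\cite{KZ,Abbott}, which has no cutoff momentum. It is also renormalizable on the
lattice \cite{Reisz,LW}, at the price of Euclidean invariance and of infinitely
many vertices. Slavnov's method of higher covariant derivatives must be
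supplemented by Pauli-Villars determinants. Its local form in \cite{BS} has a
propagator of order $p^{-12}$ and satisfies the Slavnov-Taylor identities up to
$O(\Lambda^{-1})$. The Pauli-Villars gluons of \cite{Hiller} lead to a nonlocal
ghost interaction. The closest construction is that of Arnone, Kubyshin, Morris
and Tighe \cite{AKMT}, where the regulators belong to a spontaneously broken
$SU(N|N)$ gauge field. It treats $SU(N)$, needs higher derivatives, leaves a
second massless field with the wrong sign of the action, and at finite $N$ needs
a pre-regularization in four dimensions.

My main tool is the observation of Parisi and Sourlas \cite{PS} that
anticommuting coordinates count as negative dimensions, see also \cite{MNTW}.
I add such coordinates to space-time and confine them by a Gaussian weight to the
size $1/\Lambda$. (An ordinary extra dimension of this size was used as a
regulator in \cite{FSch}.) The Kaluza-Klein tower is then finite and serves as a
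system of Pauli-Villars fields.

Let $X\cdot Y$ be an invariant scalar product on a compact simple Lie algebra,
with $\tr(\ad X\ad Y)=-C\,X\cdot Y$. For a background field $B_\mu(x)$ with
covariant derivative $\nabla_\mu$ and curvature $F_{\mu\nu}$ put
\begin{equation*}
 W_{-1}=\frac14\int F_{\mu\nu}\cdot F_{\mu\nu}\,d^4x,\quad
 M_0=-\nabla_\sigma^2,\quad M_1=M_0\delta_{\mu\nu}-2[F_{\mu\nu},\cdot\,].
\end{equation*}
The coupling is $\alpha=g^2$.

Take anticommuting variables $\theta^1,\dots,\theta^{2n}$ with $n\ge2$; the
choice $n=2$ is enough for everything below. Let $\partial_i$ be the left
derivatives and $\omega^{ij}$ an invertible antisymmetric matrix. Denote by
$\langle f\rangle$ the Berezin integral with the Gaussian weight for which
$\langle1\rangle=1$ and $\langle\theta^i\theta^j\rangle=-\omega^{ij}$. Put
\begin{equation*}
 \hat\theta^i=\theta^i+\omega^{ij}\partial_j,\qquad N=\hat\theta^i\partial_i .
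\end{equation*}
Wick's theorem says that $\langle\hat\theta^if\rangle=0$. For a product this
gives
\begin{equation}\label{ibp}
 \langle(\hat\theta^if)\,f'\rangle
 =-(-1)^{|f|}\omega^{ij}\langle f\,\partial_jf'\rangle ,
\end{equation}
where $|f|$ is the parity of $f$. Since
$\{\partial_i,\hat\theta^j\}=\delta_i^j$ and $\{\hat\theta^i,\hat\theta^j\}=0$,
the second order operator $N$ is a fermion number operator. Its eigenvalue
$k=0,\dots,2n$ has multiplicity $\binom{2n}{k}$ and parity $(-1)^k$. Its kernel
consists of the constants, and the other eigenfunctions have zero average.

A gauge field now has even components $A_\mu(x,\theta)$ and odd components
$A_i(x,\theta)$. The graded commutators of $\partial_\mu+A_\mu$ and
$\Lambda\partial_i+A_i$ give the curvatures $F_{\mu\nu}$ and
\begin{equation*}
 F_{\mu i}=\partial_\mu A_i-\Lambda\partial_iA_\mu+[A_\mu,A_i],\quad
 F_{ij}=\Lambda(\partial_iA_j+\partial_jA_i)+[A_i,A_j].
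\end{equation*}
The regularized action is
\begin{equation}\label{action}
 S_\Lambda(A)=\int\Bigl\langle\tfrac14F_{\mu\nu}\cdot F_{\mu\nu}
 +\tfrac12\omega^{ij}F_{\mu i}\cdot F_{\mu j}
 +\tfrac14\omega^{ik}\omega^{lj}F_{ij}\cdot F_{kl}\Bigr\rangle\,d^4x .
\end{equation}
The expression under the average is invariant under gauge transformations
depending arbitrarily on $x$ and $\theta$.

Write $A_\mu=B_\mu(x)+a_\mu$ and $A_i=a_i$. Introduce the products
\begin{equation*}
 (\varphi,\varphi')=\int\langle\varphi\cdot\varphi'\rangle\,d^4x,\qquad
 (a,a')=\int\langle a_\mu\cdot a'_\mu+\omega^{ij}a_i\cdot a'_j\rangle\,d^4x
\end{equation*}
and the operators
\begin{equation*}
 D\varphi=(\nabla_\mu\varphi,\ \Lambda\partial_i\varphi),\qquad
 D^\dagger a=-\nabla_\mu a_\mu+\Lambda\hat\theta^ia_i ,
\end{equation*}
which are adjoint by \eqref{ibp}. The ghosts $c,\bar c$ and the multiplier $b$
also depend on $\theta$. The BRST operator $Q$ acts on $a$ as the gauge
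transformation of $A$ with parameter $c$, and $Qc=-\frac12[c,c]$, $Q\bar c=b$,
$Qb=0$. The diagrams are generated by the weight $e^{-S/\alpha}$ with
\begin{equation}\label{total}
 S=S_\Lambda(B+a)+Q\bigl(\bar c,\,D^\dagger a-\tfrac\xi2b\bigr)
   +(K_\mu,Qa_\mu)+(H,Qc).
\end{equation}
The sources $K_\mu$, $H$ do not depend on $\theta$. The value $\xi=1$ is the
gauge of \cite{F}, and $\xi=0$ is the background Landau gauge.

To find the quadratic form of $S_\Lambda$ we apply \eqref{ibp} and the identity
\begin{equation*}
 \hat\theta^k(\partial_ka_l+\partial_la_k)=(N+1)a_l-\partial_l\hat\theta^ka_k .
\end{equation*}
The second term of \eqref{action} contributes
\begin{equation*}
 \int\Bigl\langle\tfrac12\omega^{ij}(M_0a_i)\cdot a_j
 +\tfrac12\Lambda^2a_\mu\cdot Na_\mu
 +\Lambda\,\hat\theta^ia_i\cdot\nabla_\mu a_\mu\Bigr\rangle\,d^4x ,
\end{equation*}
and the third contributes
\begin{equation*}
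 \tfrac12\Lambda^2\int\bigl\langle\omega^{ij}((N+1)a_i)\cdot a_j
 -(\hat\theta^ia_i)^2\bigr\rangle\,d^4x .
\end{equation*}
Together with the usual first term this is
$\frac12(a,(\Delta_1-DD^\dagger)a)$, where
\begin{equation}\label{lap}
 \Delta_1=\begin{cases}M_1+\Lambda^2N&\text{on }a_\mu,\\
 M_0+\Lambda^2(N+1)&\text{on }a_i.\end{cases}
\end{equation}
The ghost operator is $\Delta_0=D^\dagger D=M_0+\Lambda^2N$.

Thus the only massless fields are the $\theta$-independent parts of $a_\mu$, $b$,
$c$, $\bar c$. I call them light. All other components are heavy, with squared
masses $k\Lambda^2$, $1\le k\le2n+1$. At $B=0$ we have $\Delta_1D=D\Delta_0$, so
the nonzero propagators of the pairs $aa$, $ab$ and $c\bar c$ are, up to the
factor $\alpha$ and a sign for the ghosts,
\begin{equation}\label{prop}
 \Delta_1^{-1}-(1-\xi)D\Delta_0^{-2}D^\dagger,\qquad
 D\Delta_0^{-1},\qquad \Delta_0^{-1}.
\end{equation}
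As a temporary infrared cutoff I add $\kappa^2$ to $\Delta_0$ and $\Delta_1$ in
\eqref{prop}.

Call a line a bridge if cutting it disconnects the diagram. We integrate out the
heavy fields and make the Legendre transformation in the light ones. The
resulting functional $\Gamma/\alpha$ is given by the connected diagrams with
light external legs and without light bridges. The effective action
$W(B,\Lambda)$ is its value when all arguments except $B$ vanish. In a diagram
the integrations over $\theta$, which are finite sums, are done first.

All statements below concern formal series. They hold in each order in $\alpha$
for each Taylor coefficient in the fields, at nonexceptional Euclidean momenta
(no nonempty proper subset of the momenta has zero sum). The letter $m$ in a
remainder denotes an integer depending on the order.

\medskip
\noindent\textbf{I.} \emph{For $\kappa>0$ every diagram with an external leg
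converges absolutely. The sum of the diagrams has a limit as $\kappa\to0$. For
every $\Lambda$ this limit is background gauge invariant and satisfies the
Slavnov-Taylor identity exactly, without counterterms.}

\medskip
\noindent\textbf{II.} \emph{For every $\xi$, as $\Lambda\to\infty$,}
\begin{equation}\label{series}
 W(B,\Lambda)=\frac1\alpha W_{-1}+W_{00}+W_{01}L
 +\sum_{k\ge1}\alpha^k\sum_{j=0}^kW_{kj}L^j+O(\Lambda^{-2}L^m).
\end{equation}
\emph{The series $W^{\rm as}$ on the right, without the remainder, is the $\MS$
effective action at certain values $\alpha_r$, $\xi_r$ of its parameters. There
are series $\beta(\alpha)=\beta_1\alpha^2+\beta_2\alpha^3+\dots$ and
$\eta(\alpha,\xi)=O(\alpha)$ such that}
\begin{equation}\label{GL}
 \bigl(\partial_L+\beta\,\partial_\alpha+\eta\,\xi\partial_\xi\bigr)W^{\rm as}=0 .
\end{equation}
\emph{In particular, for $\xi=0$ and arbitrary $B$ the renormalization of
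$\alpha$ alone makes $W$ finite.}

\medskip
Let us look first at one loop, with $\xi=1$. Put $q=e^{-s\Lambda^2}$. The
supertrace of $q^N$ is $(1-q)^{2n}$, and the $2n$ fields $a_i$ have the opposite
statistics. So \eqref{lap} gives
\begin{equation}\label{oneloop}
 W_0=\int_0^\infty\frac{ds}{s}\,(1-q)^{2n}
 \bigl[T(B,s)+nq\Tr e^{-sM_0}\bigr],
\end{equation}
where $T=\Tr e^{-sM_0}-\frac12\Tr e^{-sM_1}$ and the values at $B=0$ are
subtracted. For $s\to0$ the two traces tend to $X/12$ and $(\frac4{12}-2)X$,
with $X=-4CW_{-1}/16\pi^2$, see \cite{Vas}. Hence
\begin{equation*}
 T(B,0)=\tfrac12\beta_1W_{-1},\qquad \beta_1=-\frac{22}{3}\,\frac{C}{16\pi^2}.
\end{equation*}
The factor $(1-q)^{2n}$ cuts off the proper time at $s\sim\Lambda^{-2}$, and the
second term in \eqref{oneloop} has a finite limit. We get
$W_{01}=\beta_1W_{-1}$, as in \cite{F}. The gain is that this proper time cutoff
comes from the invariant action \eqref{action}, which also prescribes how to
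treat higher loops.

Now I prove the convergence of an arbitrary diagram. The idea is that a power of
momentum is lost with each derivative in $\theta$, and that each loop needs $2n$
such derivatives. The second point is familiar from supergraphs \cite{GSR}.

Give dimension 1 to $\partial_\mu$, $\Lambda\partial_i$, $B$, $a$, $c$, $\bar c$
and dimension 2 to $b$, $K$, $H$. All vertices have dimension 4. Each derivative
in a vertex acts on a single leg; in the ghost vertex we use \eqref{ibp} to
arrange this. Attach the derivative to the corresponding line. Let $d_e$ be the
resulting degree of the line $e$, with $\Lambda\partial_i$ and
$\Lambda\hat\theta^i$ counted as momenta. A connected subgraph $\gamma$ with $h$
loops and $E$ external legs obeys the usual bound
\begin{equation}\label{usual}
 4h+\sum_{e\in\gamma}d_e\le4-E .
\end{equation}

The denominators in \eqref{prop} have the form
$f(N)=(p^2+\kappa^2+\Lambda^2(N+\sigma))^{-r}$, with $\sigma=0,1$ and $r=1,2$.
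The spectrum of $N$ is $\{0,\dots,2n\}$, so Newton's interpolation formula is
exact:
\begin{equation*}
 f(N)=\sum_{j=0}^{2n}f_j(p)\binom Nj,\qquad
 f_j=\sum_{k=0}^j(-1)^{j-k}\binom jkf(k)=O(|p|^{-2r-2j}).
\end{equation*}
Here $\binom Nj$ is a differential operator in $\theta$ of order at most $2j$.
Therefore every line which is not a bridge is a finite sum of terms of one type.
Such a term is a differential operator in $\theta$ of order at most $r_e$, times
a rational function bounded by $\mathrm{const}\,(1+|p_e|)^{d_e-r_e}$. Choose one
term on each of these lines. The bridges carry no loop momentum and need no
estimate.

Let $\gamma$ be a connected subgraph which has no bridges of its own, with $V$
vertices and $I$ lines. Then $h=I-V+1\ge1$. I claim that the chosen term vanishes
unless
\begin{equation}\label{count}
 \sum_{e\in\gamma}r_e\ge2nh .
\end{equation}
Let $J$ be the ideal generated by the differences $\theta^i_u-\theta^i_v$, where
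$u,v$ are vertices of $\gamma$. The delta function of a line is
$\prod_i(\theta^i_u-\theta^i_v)$. A derivative removes at most one factor, and
multiplication by a function of $\theta$, such as the Gaussian weight, removes
none. So the kernel of the line $e$ belongs to $J^{\max(2n-r_e,0)}$. This is also
true for a line with $u=v$, where we differentiate before identifying the ends.
The ideal $J$ is generated by $2n(V-1)$ odd elements, so $J^k=0$ for
$k>2n(V-1)$. The product of the kernels can therefore be nonzero only if
$2nI-\sum r_e\le2n(V-1)$, which is \eqref{count}.

By \eqref{usual} and \eqref{count}, in each nonzero term
\begin{equation}\label{degree}
 4h+\sum_{e\in\gamma}(d_e-r_e)\le4-E-2nh\le-1 .
\end{equation}
The last step uses $n\ge2$ and $E\ge1$; the latter holds because the whole
diagram is connected and has an external leg. Weinberg's theorem \cite{W} states
that a massive Euclidean integral converges absolutely when this degree is
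negative for all connected subgraphs without bridges. This proves the first
assertion of I. In particular, overlapping divergences and the routing of momenta
cause no difficulty.

It remains to study the limits $\kappa\to0$ and $\Lambda\to\infty$. In
components \eqref{total} is an ordinary local theory, so we can continue its
integrals to $d=4-2\varepsilon$ dimensions. Each loop gets the factor
$(\mu^2e^{\gamma_E}/4\pi)^\varepsilon$. This continuation is only a device of the
proof. For $\kappa>0$, by \eqref{degree}, the continued diagram is regular at
$\varepsilon=0$ and equals there the four-dimensional integral. I use three known
results.

\emph{The action principle} \cite{BM,SC}. The continued integrals, massless ones
included, are meromorphic in $\varepsilon$. They satisfy all identities which
follow formally from local changes of variables in the functional integral.

\emph{Expansion by subgraphs} \cite{Sm}, see also \cite[Sec.~5.1]{Ch}. Suppose
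that some masses, and either all or none of the external momenta, are large
compared with the other parameters. Then the continued integral of a diagram $G$,
convergent or not, has the asymptotic expansion
\begin{equation}\label{exp}
 F_G\sim\sum_\gamma F_{G/\gamma}\circ\mathcal T_\gamma F_\gamma .
\end{equation}
The sum runs over the subgraphs, possibly disconnected, which contain all heavy
lines, carry the large momenta, and have no light bridges after the vertices with
large external momenta are identified. The operator $\mathcal T_\gamma$ expands
the integrand of $\gamma$ in the small masses and in the small momenta entering
$\gamma$. The resulting polynomials are inserted as vertices in $G/\gamma$. The
expansion holds for every coefficient of the Laurent series in $\varepsilon$,
with a remainder bounded by the first omitted power times a power of the
logarithm.

\emph{Dimensional renormalization} \cite{KZ,Abbott}, see
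\cite[Sec.~4]{LW}. Let $W^d(B,a;\alpha_0,\xi_0)$ be the one-particle irreducible
functional of the ordinary theory in $d$ dimensions, with the other arguments set
to zero. There are pole series $Z_\alpha(\alpha_r)$ and $Z_3(\alpha_r,\xi_r)$,
beginning with 1, such that
\begin{equation}\label{MS}
 W^{\MS}(B,a;\alpha_r,\xi_r)=
 W^d\bigl(B,(Z_\alpha Z_3)^{1/2}a;\,Z_\alpha\alpha_r,\,Z_3\xi_r\bigr)
\end{equation}
is regular at $\varepsilon=0$ for nonexceptional momenta. With the field $b$ all
diagrams are polynomials in the gauge parameter, so the Landau gauge is included.

Put $\kappa=0$ and $\varepsilon\ne0$. The action principle gives five identities.

(a) $\Gamma$ is invariant under rotations, reflections and background gauge
transformations. Under the latter all arguments except $B$ transform
homogeneously.

(b) The average of $\hat\theta^ia_i$ vanishes, so the light parts of $b$ and
$\bar c$ obey the usual linear equations of motion. Hence
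\begin{equation*}
 \Gamma=-(b,\nabla_\mu a_\mu)-\tfrac\xi2(b,b)+\hat\Gamma(B,a,c,\hat K,H),
 \qquad \hat K_\mu=K_\mu-\nabla_\mu\bar c .
\end{equation*}

(c) The sources $K$, $H$ generate precisely the $Q$-variations of the light
fields. So the Slavnov-Taylor identity closes on these fields:
\begin{equation*}
 \int\Bigl(\frac{\delta\hat\Gamma}{\delta\hat K_\mu}\cdot
 \frac{\delta\hat\Gamma}{\delta a_\mu}
 +\frac{\delta\hat\Gamma}{\delta H}\cdot
 \frac{\delta\hat\Gamma}{\delta c}\Bigr)d^dx=0 .
\end{equation*}

(d) A variation of $B$ at fixed $B+a$ changes $S$ by a $Q$-exact term. So the
free energy without sources, which is the stationary value of $\Gamma/\alpha$,
does not depend on $B$. In second order in $B$ this is a relation between the
transverse two-point functions (cf.\ \cite[Sec.~3.3]{LW}):
\begin{equation*}
 \Gamma^{BB}\,\Gamma^{aa}=(\Gamma^{Ba})^2 .
\end{equation*}

(e) We have $\partial_\xi S=-\frac12Q(\bar c,b)$. This gives Nielsen's identity
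\cite{Nielsen}. When all arguments except $B$ vanish, it reads
\begin{equation*}
 \partial_\xi\Gamma=\int Y_\mu\cdot\frac{\delta\Gamma}{\delta a_\mu}\,d^dx .
\end{equation*}
Up to a sign, $Y_\mu(B)$ is the sum of diagrams with one leg $K_\mu$ and one
insertion of $\frac12(\bar c,b)$. It is gauge covariant and has dimension 1.

Now apply \eqref{exp} with large $\Lambda$ and sum over diagrams. The components
of $\gamma$ are diagrams of the same kind as those defining $\Gamma$, and
$G/\gamma$ is a one-particle irreducible diagram with light lines. So
$\Gamma/\alpha$ is asymptotic to the one-particle irreducible functional of a
theory of light fields with the local action $\cS/\alpha$, where
\begin{equation*}
 \cS=\sum_t\Lambda^{4-t}\cS_t
\end{equation*}
is obtained by expanding the integrands of $\Gamma$ in the external momenta. The
term $\cS_t$ has dimension $t$. It depends on $\alpha$ and $L$ only through
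$\alpha e^{-2\varepsilon L}$.

At tree level $\cS$ is the ordinary gauge fixed action. Indeed, a tree with heavy
lines has a vertex with exactly one heavy leg. Such a vertex vanishes, because
products of light fields do not depend on $\theta$, heavy fields have zero
average, and the indices $i$ occur in pairs.

The action $\cS$ inherits (a)--(e). In the expansion of $\Gamma$ at $\ell$ loops,
a term with $h$ loops inside $\gamma$ depends on $\Lambda$ as an integer power
times $e^{-2\varepsilon hL}$. The terms with $h=\ell$ constitute $\cS$. These
exponentials are linearly independent over the Laurent series in $\varepsilon$.
The identities are at most bilinear, and the numbers of loops add in a product.
So it is enough to take the coefficient of
$\alpha^\ell e^{-2\varepsilon\ell L}$ in each identity.

Let us solve these identities for $t\le4$, omitting constants. The dimension of
a monomial has the parity of its ghost number plus its number of vector indices.
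Hence only even $t$ occur. By (b) and conservation of ghost number, terms with
ghosts or sources have $t\ge4$. By (a) the only remaining possibility for $t=2$
is $\cS_2=w\,(a,a)$. The part of (c) of order $\Lambda^2$ then reads
\begin{equation*}
 w\,\bigl(a_\mu,\nabla_\mu c+[a_\mu,c]+O(\alpha)\bigr)=0 ,
\end{equation*}
so $w=0$. Thus
\begin{equation}\label{nomass}
 \cS_t=0\quad\text{for }t<4 ,
\end{equation}
and the terms with $\Lambda^2$, which are present in separate diagrams, cancel.

It follows that $\cS_4$ satisfies (c) by itself. Its general form, apart from the
terms with $b$, is
\begin{equation*}
 U(B,a)+\bigl(\hat K_\mu,\,z\nabla_\mu c+R(a_\mu,c)\bigr)
 -\tfrac12z'\bigl(H,[c,c]\bigr),
\end{equation*}
where $R$ is an invariant bilinear map and $z,z'=1+O(\alpha)$. We used the fact
that the bracket is, up to a factor, the only invariant antisymmetric bilinear map
of a simple Lie algebra into itself. The part of (c) linear in $\hat K$ and
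independent of $a$ gives $R(\nabla_\mu c,c)=z'[\nabla_\mu c,c]$, so $R$ is $z'$
times the bracket.

Put $\zeta=z'/z$ and $A'=B+\zeta a$. The part of (c) without sources says that
$U$ is invariant under gauge transformations of $A'$ at fixed $B$. By (a) it is
also invariant under those of $B$ at fixed $A'$. Constant transformations show
that a mixed monomial has at least two factors $A'$ and two factors $B$. Then it
has no derivatives, and the variation $\delta A'_\mu=\partial_\mu\lambda$
excludes it. Therefore
\begin{equation*}
 U=u\,W_{-1}(B+\zeta a)+v\,W_{-1}(B),\qquad u=1+O(\alpha).
\end{equation*}

Identity (d) becomes $(u+v)u\zeta^2=(u\zeta)^2$, so $v=0$. In (e) the local part
of $Y_\mu$ is a covariant vector built from $B$, so it begins with
$\Lambda^{-2}\nabla_\nu F_{\nu\mu}$. Hence $\partial_\xi u=0$. Finally we pass to
the fields $\zeta a$ and $b/(u\zeta)$ and rescale the ghosts and sources. Then
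$\cS_4/\alpha$ becomes the ordinary gauge fixed action with
\begin{equation}\label{bare}
 \alpha_0=\alpha/u,\qquad \xi_0=\xi u\zeta^2 .
\end{equation}

We can now remove the infrared cutoff. Fix $\Lambda$ and nonexceptional momenta,
and apply \eqref{exp} with $\kappa$ as the only small parameter. The heavy masses
$k\Lambda^2+\kappa^2$ are expanded in $\kappa$ as well. The term $\gamma=G$ is the
continued integral at $\kappa=0$, plus $O(\kappa^2)$.

Consider the other terms. Since the momenta are nonexceptional, all external legs
are attached to one component of $\gamma$. It becomes a marked vertex of a vacuum
diagram $G/\gamma$ whose only scale is $\kappa$. Let $t_0\ge1$ be the dimension
of the fields and derivatives at this vertex. Each other vertex $v$ has some
dimension $t_v$ and carries a factor $\kappa^{2j_v}$. Up to logarithms, the term
is of order
\begin{equation*}
 \kappa^{\,t_0+\sum_v(t_v+2j_v-4)}
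\end{equation*}
or smaller. After summation over diagrams the vertices with $j_v=0$ are those of
$\cS$, so $t_v\ge4$ by \eqref{nomass}. For $j_v\ge1$ we have $t_v\ge2$, because a
simple Lie algebra admits no invariant linear term. So the exponent is at least
1.

Thus every Laurent coefficient of $\Gamma$ at $\kappa>0$ differs from that at
$\kappa=0$ by $O(\kappa|\ln\kappa|^m)$. For $\kappa>0$ there are no poles.
Consequently there are none at $\kappa=0$, and the value at
$\kappa=\varepsilon=0$ is the limit of the four-dimensional integrals. Identities
(a)--(d) pass to this limit, and I is proved.

Let us turn to II. Define the series $\alpha_r$, $\xi_r$, $\zeta_r$ by
\begin{equation*}
 Z_\alpha\alpha_r=\alpha_0,\qquad Z_3\xi_r=\xi_0,\qquad
 \zeta_r=\zeta\,(Z_\alpha Z_3)^{-1/2}.
\end{equation*}
Their coefficients are Laurent series in $\varepsilon$, with coefficients
polynomial in $L$ and $\xi$. The series $\alpha_r$ does not depend on $\xi$,
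since $u$ and $Z_\alpha$ do not. The vertices $\cS_t$ with $t\ge6$ carry a factor
$\Lambda^{-2}$ or smaller, and by \eqref{nomass} no vertex carries a positive
power of $\Lambda$. So \eqref{MS} and \eqref{bare} give, for each Laurent
coefficient,
\begin{equation}\label{match}
 \Gamma(B,a)/\alpha=W^{\MS}(B,\zeta_ra;\alpha_r,\xi_r)+O(\Lambda^{-2}L^m).
\end{equation}
The left side has no poles by I. The pole coefficients of the first term on the
right are polynomials in $L$ which tend to zero, so they vanish.

We must still show that the parameters themselves are finite. Put
$x=\alpha/\alpha_r$ and $y=\zeta_r^2x$. Then \eqref{bare} gives $\xi_r=\xi y$.
The transverse $BB$ and $aa$ functions of the first term on the right of
\eqref{match}, multiplied by $\alpha$, have the form
\begin{equation*}
 x\,(p^2+\alpha_rf_1),\qquad y\,(p^2+\alpha_rf_2).
\end{equation*}
Here $f_1,f_2$ are series in $\alpha_r$, $\xi_r$ with coefficients regular at
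$\varepsilon=0$. Suppose that $x$ and $y$ are regular below the order
$\alpha^\ell$. Then in the order $\alpha^\ell$ only $xp^2$ and $yp^2$ could have
poles, and we have just seen that the sums have none. By induction $x$ and $y$
are regular. We may now put $\varepsilon=0$ and $a=0$ in \eqref{match} and obtain
\begin{equation}\label{final}
 W(B,\Lambda)=W^{\MS}(B;\alpha_r,\xi_r)+O(\Lambda^{-2}L^m).
\end{equation}

To find the dependence on $L$, apply the operator
$\partial_L+2\varepsilon\alpha\partial_\alpha$. It annihilates $u$ and $\zeta$, so
it multiplies $\alpha_0$ by $2\varepsilon$ and annihilates $\xi_0$. By the
definition of the $\MS$ renormalization group functions, the vector field
$-2\varepsilon\alpha_0\partial_{\alpha_0}$ at fixed $\xi_0$ equals
\begin{equation*}
 (-2\varepsilon\alpha_r+\beta^{\MS})\,\partial_{\alpha_r}
 +\eta^{\MS}\xi_r\partial_{\xi_r}.
\end{equation*}
At $\varepsilon=0$ we get
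\begin{equation*}
 \partial_L\alpha_r=-\beta^{\MS}(\alpha_r),\qquad
 \partial_L\xi_r=-\eta^{\MS}(\alpha_r,\xi_r)\,\xi_r .
\end{equation*}
At $L=0$ the map $(\alpha,\xi)\mapsto(\alpha_r,\xi_r)$ is an invertible change of
variables, $\alpha_r=\phi(\alpha)=\alpha+O(\alpha^2)$, $\xi_r=\xi(1+O(\alpha))$.
Pull the vector field back by this map and denote the result by
\begin{equation*}
 \mathcal V=\beta\,\partial_\alpha+\eta\,\xi\partial_\xi,\qquad
 \beta(\alpha)=\beta^{\MS}(\phi(\alpha))/\phi'(\alpha).
\end{equation*}
Then
\begin{equation*}
 W^{\rm as}=e^{-L\mathcal V}\Bigl(\frac1\alpha W_{-1}
 +\sum_{k\ge0}\alpha^kW_{k0}\Bigr),
\end{equation*}
which implies \eqref{GL}. The operator $\mathcal V$ raises the order in $\alpha$
by at least one, and it annihilates the leading term $-\beta_1W_{-1}$ of
$\mathcal V(W_{-1}/\alpha)$. This gives the bound $j\le k$ in \eqref{series}, and
II is proved.

For $\xi=0$ equation \eqref{GL} is the system
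\begin{equation*}
 (j+1)W_{k,j+1}+\sum_{i=1}^{k-1}(k-i)\beta_iW_{k-i,j}
 =\delta_{j0}\,\beta_{k+1}W_{-1}.
\end{equation*}
It contains $W_{11}=\beta_2W_{-1}$ and all the other recurrence relations
postulated in \cite{F}. Let $\alpha(\Lambda)$ solve the Gell-Mann--Low equation
$\Lambda\,d\alpha/d\Lambda=\beta(\alpha)$. Then, in each order in $\alpha(\mu)$,
\begin{equation*}
 \lim_{\Lambda\to\infty}W(B,\Lambda)=\frac1{\alpha(\mu)}W_{-1}+W_{00}
 +\sum_{k\ge1}\alpha(\mu)^kW_{k0},
\end{equation*}
which is the final formula of the scenario. For $\xi\ne0$, in particular for
$\xi=1$, the gauge parameter runs too, as it does in dimensional regularization.
Identity (e) shows that the dependence on $\xi$ is proportional to the quantum
equation of motion $\delta\Gamma/\delta a=0$.

The change of variable $\phi$ preserves the first two coefficients of the
$\beta$-function, so $\beta_2=-\frac{68}3(C/16\pi^2)^2$ \cite{Abbott}. Its own
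first coefficient is easy to find. In $d$ dimensions the trace over the vector
index multiplies $T(B,0)$ by $1+\varepsilon/11$. The heavy part of
\eqref{oneloop} therefore gives $u=1+\alpha u_1+\dots$ with
\begin{align*}
 u_1&=\frac{\beta_1}2\int_0^\infty\frac{ds}s\,(e^{\gamma_E}\mu^2s)^\varepsilon
 \Bigl[\Bigl(1+\frac\varepsilon{11}\Bigr)\bigl((1-q)^{2n}-1\bigr)
 +\frac n{11}\,q(1-q)^{2n}\Bigr]\\
 &=\beta_1\Bigl(-\frac1{2\varepsilon}+L+\lambda_n\Bigr)+O(\varepsilon),
\end{align*}
where
\begin{equation*}
 \lambda_n=\sum_{k=1}^{2n}(-1)^{k+1}\binom{2n}k
 \Bigl(\frac12\ln k+\frac n{22}\ln(k+1)\Bigr)-\frac1{22}.
\end{equation*}
The pole is exactly that of $1/\alpha_0=1/\alpha_r-\beta_1/2\varepsilon+\dots$,
which checks the general argument. We get
\begin{equation*}
 \frac1{\alpha_r}=\frac1\alpha+\beta_1(L+\lambda_n)+O(\alpha),\qquad
 \lambda_2=\ln\frac9{16}+\frac1{11}\ln\frac{4096}{3645}-\frac1{22}.
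\end{equation*}

Finally, \cite{F} ends with the speculation that $\beta_3=\beta_4=\dots=0$ for
some regularization. With the cutoff \eqref{action} at hand this follows from
't~Hooft's argument on changes of scheme \cite{tH}. Take $\xi=0$ and put
\begin{equation*}
 \tilde\beta=\beta_1\alpha^2+\beta_2\alpha^3,\qquad
 \tau(\alpha)=\int_0^\alpha\Bigl(\frac1\beta-\frac1{\tilde\beta}\Bigr)d\alpha' .
\end{equation*}
Since $\beta-\tilde\beta=O(\alpha^4)$, this is a power series. Replace $\Lambda$
by $\Lambda e^{\tau(\alpha)}$ in \eqref{total}. Expansion in $\alpha$ produces
only derivatives of the old diagrams with respect to $\ln\Lambda$. They are
Feynman integrals which still obey \eqref{degree} and \eqref{exp}, and the
symmetries are untouched. The new asymptotic action is
$\tilde W=W^{\rm as}(L+\tau(\alpha),\alpha)$. As
$1+\tilde\beta\tau'=\tilde\beta/\beta$, we find
\begin{equation*}
 (\partial_L+\tilde\beta\,\partial_\alpha)\tilde W
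 =\frac{\tilde\beta}\beta\,(\partial_L+\beta\,\partial_\alpha)W^{\rm as}=0 .
\end{equation*}
So in this regularization the Gell-Mann--Low function has exactly two terms. The
regulator masses here depend on $\alpha$; I have not shown that the same can be
achieved with masses independent of it. I also make no claim beyond perturbation
theory, since the heavy fields, like all Pauli-Villars fields, have an indefinite
metric.

\section*{Acknowledgments}
The problem, the form of the series \eqref{series} and its recurrence relations
are due to L.~D.~Faddeev. The decoupling argument follows the ideas of Appelquist
and Carazzone \cite{AC}, and the solution of identities (a)--(d) adapts the
algebraic method of \cite{KZ,LW}.

\end{document}
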